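# Direct vs. Iterated Forecasts: Equal Efficiency in Infinite-Order Autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare direct and iterated multi-step forecasts when no finite-order vector autoregression (VAR) is correct and each method uses its own best lag length. Direct forecasts are commonly considered the better choice in this setting. We prove that, for weakly dependent data, the two methods have asymptotically the same excess loss when an entire path is forecast. At a single horizon, and given a well-defined decay rate of the VAR coefficients, the same is true unless a truncated moving average polynomial has a zero on one particular circle. In the scalar case, every such zero admits processes for which direct forecasts are better by an arbitrarily large factor. A penalized in-sample criterion selects an efficient lag length for the iterated forecast. The results rest on a sharp inequality for stationary processes: the cost of iterating is at most the sum, over shorter horizons, of the gains from one additional lag.

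## 1 Introduction

Forecasters have disagreed at least since Cox (1961) and Findley (1983) about how to predict several periods ahead. The *iterated* method fits a one-step VAR and runs it forward. The *direct* method regresses the future outcome on current and lagged data. For a given lag length, iteration has the lower variance if the VAR is correct (Bhansali, 1997; Ing, 2003), while the direct method has the lower bias if it is not. A finite-order VAR is hardly ever correct, so theory appears to favor direct forecasts. Yet Marcellino, Stock, and Watson (2006) find that iterated forecasts typically do better across 171 U.S. series, particularly when long lags may be selected.

Holding the lag length fixed does not resolve the matter, since either method can reduce its bias by adding lags. Suppose the process has infinite order and each method balances bias against variance optimally. Truncation bias can then be as large as the variance, even asymptotically. Does iteration magnify this bias enough to make the iterated forecast inefficient?

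We show that it does not, apart from knife-edge cases. There are four main findings.

1. The two methods have the same first-order estimation variance, uniformly over large lag lengths. They differ only through one additional bias term for the iterated forecast.
2. The additional term is summable over lag lengths. As a result, the best iterated forecast matches the best direct forecast. This always holds for path forecasts, and it holds at a single horizon under a root condition.
3. The root condition cannot be weakened. When it fails, direct forecasts can converge faster by a power of the sample size.
4. A data-dependent lag length allows the iterated forecast to match even the direct forecast whose lag length is chosen with hindsight, under the conditions of the second finding.

The mechanism is that truncation bias reflects *all* omitted lags, whereas the extra bias from iterating reflects only the *next* omitted lag. The latter cannot be large at many lag lengths at once.

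**Literature.** The closest work is Bhansali (1996), who extends the one-step efficiency theory of Shibata (1980) to multi-step prediction of a scalar series. He derives a lower bound on the loss of each method, uses these bounds to compare the methods, and shows that a Shibata-type criterion attains the direct bound. Our loss expansions and our selection argument follow the strategy of those two papers, but allow for vector data and dependent innovations. To our knowledge, general conditions under which the two bounds coincide have not been available. Neither has a lag rule with which iterated forecasts attain the direct bound.

Lewis and Reinsel (1985) study iterated VAR forecasts with so many lags that truncation bias is negligible. Ing (2004) selects between the methods when the true order is finite. Schorfheide (2005) and González-Casasús and Schorfheide (2025) bound the lag length and let the mis-specification vanish, while McElroy (2015) and Somalwar et al. (2026) hold the mis-specified model fixed. Chevillon (2007) surveys the earlier literature. For impulse responses, Plagborg-Møller and Wolf (2021) show that the two approaches agree in population with unrestricted lags, and Ludwig (2024) relates them algebraically across lag lengths. Our algebra starts from a forward-backward recursion of the kind used by Whittle (1963) and Bondon (2001). The inequality that we derive from it appears to be new.

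**Outline.** Section 2 bounds the population cost of iterating. Section 3 defines the estimators and their losses. Section 4 presents the main results, and Section 5 concludes. All proofs are in the appendix.

## 2 The cost of iterating

This section abstracts from estimation. Let $y_t$ be an $n$-dimensional covariance stationary process with mean zero and autocovariances $\gamma_j\equiv E(y_{t+j}y_t')$.

### 2.1 Illustrative example

Take $n=1$ and $\gamma_0=1$, and forecast two periods ahead with one lag. The direct forecast is $\gamma_2y_t$ and the iterated forecast is $\gamma_1^2y_t$. Iterating raises the mean squared error (MSE) by $(\gamma_2-\gamma_1^2)^2$. Adding a second lag would lower the *one-step* MSE by $(\gamma_2-\gamma_1^2)^2/(1-\gamma_1^2)$. So the cost of iterating never exceeds the gain from the next lag, however much predictive content remains in more distant lags.

### 2.2 A general bound

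Let $Y_t\equiv(y_t',\dots,y_{t-p+1}')'$ and $\Gamma_p\equiv E(Y_tY_t')$. The direct and iterated forecasts of $y_{t+h}$ are $F^D_{p,h}Y_t$ and $F^I_{p,h}Y_t$, where
$$F^D_{p,h}\equiv(\gamma_h,\dots,\gamma_{h+p-1})\Gamma_p^{-1},\qquad F^I_{p,h}\equiv JA_p^h .$$
Here $J\equiv(I_n,0,\dots,0)$, and $A_p$ is the companion matrix with first block row $F^D_{p,1}$.

Let $\Sigma_{p,h}$ be the error variance of the direct forecast, and let $\Sigma_{\infty,h}$ be its limit as $p\to\infty$. With $X_{p,h}\equiv F^D_{p,h}-F^I_{p,h}$, the iterated forecast has error variance $\Sigma_{p,h}+X_{p,h}\Gamma_pX_{p,h}'$. We write $\preceq$ for the positive semidefinite order.

**Proposition 1.** *If $\Gamma_{p+1}$ is non-singular, then for every $h\ge1$,*
$$X_{p,h}\Gamma_pX_{p,h}'\preceq\sum_{i=1}^{h-1}(\Sigma_{p,i}-\Sigma_{p+1,i}).\tag{1}$$
*Equality holds if $\gamma_1=\dots=\gamma_p=0$ and $h\le p+1$.*

*Proof.* See Appendix A.2. ∎

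The right-hand side telescopes in $p$. If all $\Gamma_p$ are non-singular, then for every $q\ge 1$,
$$\sum_{p=q}^\infty X_{p,h}\Gamma_pX_{p,h}'\preceq\sum_{i=1}^{h-1}(\Sigma_{q,i}-\Sigma_{\infty,i})\preceq(h-1)\gamma_0.\tag{2}$$
The cost of iterating is therefore summable over lag lengths, even when truncation bias decays arbitrarily slowly. No weak dependence condition is needed.

## 3 Estimation framework

**Data.** We observe $y_1,\dots,y_T$ and impose the following condition from now on.

**Assumption 1.** *The process $y_t$ is strictly stationary with mean zero and finite eighth moments. Its cumulants of orders $2,\dots,8$ are absolutely summable. Its spectral density is positive definite at every frequency.*

The innovations need not be Gaussian, independent, or martingale differences. Write the Wold innovation as $a(L)y_t$, where $a(z)=\sum_{k\ge0}a_kz^k$ and $a_0=I_n$. Let $\psi(z)=\sum_{j\ge0}\psi_jz^j=a(z)^{-1}$, and define the truncated moving average polynomial $\Psi_h(z)\equiv\sum_{j<h}\psi_jz^j$.

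**Estimators.** We consider lag lengths $1\le p\le K$, where $K\to\infty$ and $K^2/T\to0$. Our results cover two versions of the estimators $\hat F^D_{p,h}$ and $\hat F^I_{p,h}$.

1. **Yule-Walker.** Replace $\gamma_j$ by $\hat\gamma_j\equiv T^{-1}\sum_{t=1}^{T-j}y_{t+j}y_t'$, with $\hat\gamma_{-j}\equiv\hat\gamma_j'$.
2. **Least squares.** Regress $y_{t+h}$ on $Y_t$ over $t=p,\dots,T-h$. The iterated forecast uses the regression for $h=1$.

**Loss.** Fix a finite set of horizons $\mathcal H$ with maximum $H$, and a non-zero positive semidefinite matrix $W$. As in Shibata (1980), we evaluate forecasts on an independent copy of the process. The loss of method $\iota\in\{D,I\}$ is its $W$-weighted MSE given the sample, in excess of that of the best linear predictor, summed over $\mathcal H$:
$$L^\iota_T(p)\equiv D_p+\sum_{h\in\mathcal H}\operatorname{tr}\big\{W(\hat F^\iota_{p,h}-F^D_{p,h})\Gamma_p(\hat F^\iota_{p,h}-F^D_{p,h})'\big\}.$$
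Here and below, $D_p$, $G_p$, and $\tau$ are the sums over $h\in\mathcal H$ of
$$D_{p,h}\equiv\operatorname{tr}\{W(\Sigma_{p,h}-\Sigma_{\infty,h})\},\quad G_{p,h}\equiv\operatorname{tr}(WX_{p,h}\Gamma_pX_{p,h}'),\quad\tau_h\equiv n\operatorname{tr}(W\Sigma_{\infty,h}).$$
Our second assumption says that every finite lag length is mis-specified for the forecasting task.

**Assumption 2.** *$D_p>0$ for all $p$.*

## 4 Results

### 4.1 The two methods have the same first-order variance

Define
$$\Lambda^D_T(p)\equiv D_p+\frac{\tau p}T,\qquad\Lambda^I_T(p)\equiv D_p+G_p+\frac{\tau p}T .$$

**Proposition 2.** *Under Assumptions 1 and 2, for $\iota\in\{D,I\}$ and either version of the estimators,*
$$\max_{1\le p\le K}\left|\frac{L^\iota_T(p)}{\Lambda^\iota_T(p)}-1\right|\stackrel{P}{\to}0 .$$

*Proof.* See Appendix A.3. ∎

Because the approximation is uniform, no rule for choosing $p\le K$ can asymptotically improve on the *efficiency bound*
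$$R^\iota_T\equiv\min_{p\ge1}\Lambda^\iota_T(p).$$
Clearly $R^I_T\ge R^D_T$. It remains to determine whether the difference matters.

### 4.2 The best iterated forecast is as accurate as the best direct forecast

**Proposition 3.** *Impose Assumptions 1 and 2. Then $R^I_T/R^D_T\to1$ under any one of the following conditions.*

*(i) $\mathcal H=\{1,\dots,H\}$.*

*(ii) $\mathcal H=\{h\}$ and $\sum_{i<h}D_{p,i}=o(pD_{p,h})$ as $p\to\infty$.*

*(iii) $\mathcal H=\{h\}$, $W$ is positive definite, $D_{p,1}^{1/p}\to\rho^{-2}$ for some $\rho\in[1,\infty)$, and*
$$\det\Psi_h(z)\ne0\quad\text{whenever }|z|=\rho.\tag{3}$$

*Proof.* See Appendix A.4. ∎

The proof starts from the best direct lag length and looks at a short window of slightly longer ones. The variance barely changes across the window, while (2) forces $G_p$ to be negligible somewhere inside it.

Part (i) concerns forecasts of a whole path with a common lag length, and it places no further restriction on the process. Parts (i) and (ii) allow $W$ to single out one variable.

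Part (iii) covers both standard patterns of decay. Polynomially decaying VAR coefficients give $\rho=1$. For an invertible VARMA process of infinite autoregressive order, $\rho$ is the modulus of the pole of $a(z)$ nearest the origin. For example, let $y_t=\phi y_{t-1}+\varepsilon_t+\vartheta\varepsilon_{t-1}$ be scalar, with $\vartheta\ne0$ and $\phi+\vartheta\ne0$. At $h=2$, condition (3) requires only that $|\phi+\vartheta|\ne|\vartheta|$.

### 4.3 The root condition is sharp

**Proposition 4.** *Let $n=1$, $W=1$, and $\mathcal H=\{h\}$. Let $\rho\ge1$, and let $\Psi$ be any real polynomial of degree less than $h$ with $\Psi(0)=1$ and a zero of modulus $\rho$. Consider Gaussian processes that satisfy Assumptions 1 and 2, $\Psi_h=\Psi$, and $D_{p,1}^{1/p}\to\rho^{-2}$.*

*(i) If $\rho=1$, then for every $s>1$ there is such a process for which*
$$R^D_T\le CT^{-\frac{2s+1}{2s+2}}\quad\text{and}\quad R^I_T\ge C^{-1}T^{-\frac{2s}{2s+1}}$$
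*for some constant $C$.*

*(ii) If $\rho>1$, then for every $\lambda<\infty$ there is such a process for which $\liminf_TR^I_T/R^D_T\ge\lambda$.*

*Proof.* See Appendix A.5. ∎

Thus, among scalar processes with given $\Psi_h$ and $\rho$, the two bounds always coincide asymptotically if and only if (3) holds. The optimal $h$-step forecast error is $\Psi_h(L)a(L)y_{t+h}$, so a zero of $\Psi_h$ on the critical circle can cancel the slowest-decaying part of $a(L)$. The direct regression may then ignore that part, while the one-step model must still fit it.

### 4.4 An efficient lag length can be chosen from the data

Let $\hat\Sigma^D_{p,h}$ and $\hat\Sigma^I_{p,h}$ be the in-sample error variances of the two Yule-Walker forecasts. That is, set $y_t=0$ outside the sample, sum the outer products of the forecast errors over all $t$, and divide by $T$. Define $\hat\tau\equiv n\sum_{h\in\mathcal H}\operatorname{tr}(W\hat\Sigma^D_{K,h})$, and let $\hat p$ minimize
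$$\mathcal C_T(p)\equiv\sum_{h\in\mathcal H}\operatorname{tr}(W\hat\Sigma^I_{p,h})+\frac{2\hat\tau p}T$$
over $1\le p\le K$. The forecast horizon enters through the choice of lag length, while the coefficients still come from the one-step fit.

**Proposition 5.** *Under Assumptions 1 and 2, for either version of the estimators,*
$$L^I_T(\hat p)\big/\min_{p\le K}L^I_T(p)\stackrel P\to1.$$
*If in addition one of the conditions of Proposition 3 holds and $TR^D_T=o(K)$, then*
$$L^I_T(\hat p)\big/\min_{p\le K}L^D_T(p)\stackrel P\to1 .$$

*Proof.* See Appendix A.6. ∎

The requirement $TR^D_T=o(K)$ ensures that the upper limit $K$ does not bind. For instance, $K=\lfloor T^{2/5}\rfloor$ works whenever $D_p=O(p^{-2})$.

## 5 Conclusion and directions for future research

Infinite autoregressive order does not by itself give direct forecasts an asymptotic advantage. Once the lag length is chosen for the horizons of interest, iterated forecasts attain the direct efficiency bound for paths, and at single horizons under a sharp root condition.

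Our analysis treats stationary data with known mean, fixed horizons, and first-order losses. It explains why iterated forecasts need not lose, but not why they often win. Second-order terms and growing horizons are natural next steps. Another is to evaluate forecasts on the estimation sample's own continuation, as Ing and Wei (2005) do for one-step prediction. Proposition 1 may help in each case, since it holds exactly for sample autocovariances at all horizons.

## Appendix A: Proofs

### A.1 Auxiliary lemmas

Let $v_t$ be the residual from projecting $y_{t-p}$ on $Y_t$. Set $\Omega\equiv E(v_tv_t')$, $d_{p,i}\equiv E(y_{t+i}v_t')$, and $\bar J\equiv(0,\dots,0,I_n)$. Then
$$Y_{t-1}=BY_t+\bar J'v_t,\tag{A.1}$$
where $B$ shifts the blocks of $Y_t$ up by one position and has the projection coefficients in its last block row.

**Lemma A.1.** *For any autocovariance sequence with $\Gamma_p$ non-singular,*
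$$X_{p,h}=\sum_{i=1}^{h-1}d_{p,i}\bar J\Gamma_p^{-1}A_p^{h-1-i}=\sum_{i=1}^{h-1}d_{p,i}\bar J(B')^{h-1-i}\Gamma_p^{-1}.$$

*Proof.* Computing $E(Y_tY_{t-1}')$ in two ways gives $A_p\Gamma_p=\Gamma_pB'$. By stationarity and (A.1),
$$F^D_{p,i+1}\Gamma_p=E(y_{t+i}Y_{t-1}')=F^D_{p,i}\Gamma_pB'+d_{p,i}\bar J .$$
Hence $F^D_{p,i+1}=F^D_{p,i}A_p+d_{p,i}\bar J\Gamma_p^{-1}$. Iterating from $F^D_{p,1}=JA_p$ gives the first expression. The second follows from $\Gamma_p^{-1}A_p=B'\Gamma_p^{-1}$. ∎

The remaining lemmas impose Assumption 1 and concern horizons $h\le H$. We use these conventions:

- $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. They are equivalent, uniformly in $p$, for matrices with $n$ rows.
- The constants $c,C>0$ do not depend on $p$ or $T$. By Assumption 1, $cI\preceq\Gamma_p\preceq CI$.
- Hats denote Yule-Walker quantities, $\Delta_j\equiv\hat\gamma_j-\gamma_j$, $\delta_p\equiv\sqrt{p/T}$, and $N\equiv K+H$.
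- $M\le K$ is any sequence with $M\to\infty$.
- "$x_p=o_P(b_p)$ uniformly" means $\max_p\|x_p\|/b_p\stackrel P\to0$ over the stated range, with $0/0=0$. Likewise for $O_P$.

For a given $h$, define filters $U_p$ and $V_p$ by
$$y_{t+h}-F^D_{p,h}Y_t=\sum_{m=0}^{p+h-1}U_{p,m}y_{t+h-m},\qquad v_t=\sum_{m=0}^pV_{p,m}y_{t-p+m}.$$

**Lemma A.2.** *There is a summable sequence $(e_k)_{k\in\mathbb Z}$ such that, for all $p$, the $(k,l)$ block of $\Gamma_p^{-1}$ has norm at most $e_{k-l}$, and $\|U_{p,m}\|,\|V_{p,m}\|\le e_m$. As $p\to\infty$, $U_p$ converges in $\ell^1$ to the coefficient sequence of $\Psi_h(z)a(z)$.*

*Proof.* We use the following theorem (Gohberg, Kaashoek, and Woerdeman, 1989; Baskakov, 1990). If a matrix $(x_{kl})$ is invertible as an operator on $\ell^2(\mathbb Z)$ and $\sum_j\sup_k|x_{k,k+j}|<\infty$, then its inverse satisfies the same summability condition.

Applying the theorem to the block diagonal matrix $I\oplus\Gamma_1\oplus\Gamma_2\oplus\cdots$ gives the bound on $\Gamma_p^{-1}$. The projection coefficients in $U_p$ and $V_p$ are then bounded by convolutions of this bound with $\|\gamma_j\|$, and we enlarge $e_k$ accordingly.

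The finite-past projections converge in mean square. Since the spectral density is bounded below, $U_p$ converges in $\ell^2$ to the infinite-past error filter $\Psi_h a$. Dominated convergence gives convergence in $\ell^1$. ∎

Let $\xi$ stack the entries of $\sqrt T(\hat\gamma_j-E\hat\gamma_j)$ for $0\le j\le N$. For a linear form $\ell$ in the entries of $(\Delta_j)_{|j|\le N}$, let $\|\ell\|$ be the Euclidean norm of its coefficients. Define $Z_p^2\equiv\sum_{|j|\le p+H}\|\Delta_j\|_F^2$.

**Lemma A.3.**

*(a) $\|\operatorname{Var}(\xi)\|\le C$, and $\operatorname{Var}(\xi'Q\xi)\le C\|Q\|_F^2$ for every non-random symmetric $Q$.*

*(b) Non-random linear forms satisfy $E\{\ell(\Delta)^4\}\le C\|\ell\|^4/T^2$. For any family $\ell_p$ of such forms, $\ell_p(\Delta)=o_P(\|\ell_p\|\delta_p)$ uniformly over $M\le p\le K$.*

*(c) $Z_p=O_P(\delta_p)$ uniformly over $p\le K$, and $\|\hat\Gamma_N-\Gamma_N\|\stackrel P\to0$.*

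*Proof.* (a) With superscripts denoting entries,
$$T\operatorname{Cov}(\hat\gamma_j^{ab},\hat\gamma_{j'}^{cd})=\sum_rw_{r,j,j'}\big\{\gamma_r^{ac}\gamma^{bd}_{r-j+j'}+\gamma^{ad}_{r+j'}\gamma^{bc}_{r-j}+\kappa^{abcd}_{r,j,j'}\big\}.\tag{A.2}$$
Here $0\le1-w_{r,j,j'}\le\min\{1,(|r|+|j|+|j'|)/T\}$, and the fourth cumulant $\kappa$ is absolutely summable in $(r,j,j')$. The absolute row sums of $\operatorname{Var}(\xi)$ are therefore bounded, and so is its norm.

Next consider a fourth cumulant of entries of $\xi$ with lags $j_1,\dots,j_4$. Arrange the time indices in a table with four rows $(t_i+j_i,t_i)$. By the product formula for cumulants (Brillinger, 2001, Theorem 2.3.2), the cumulant is $T^{-2}$ times a sum, over $t_1,\dots,t_4$ and over indecomposable partitions of the table, of products of cumulants of $y$. Singleton blocks contribute zero. At most two blocks avoid the first row, since three such blocks would leave that row isolated.

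Fix $j_1$ and sum absolute values over all other indices. The index $t_1$ contributes a factor $T$. Each block that meets the first row contributes $O(1)$ by summability. The other blocks can be ordered so that each shares a row with an earlier block. Each of them then has an index with at most $2N+1$ possible values, and so contributes $O(N)$. The total is $O(N^2/T)=O(1)$.

Now $\operatorname{Var}(\xi'Q\xi)$ equals $2\operatorname{tr}\{(Q\operatorname{Var}\xi)^2\}$ plus a quadratic form in $\operatorname{vec}Q$ whose matrix holds the fourth cumulants. That matrix is symmetric with bounded absolute row sums, which proves (a).

(b) Since $E\Delta_j=-|j|\gamma_j/T$, the mean of $(\Delta_j)_{|j|\le N}$ has Euclidean norm $O(N/T)=o(T^{-1/2})$. The moment bound then follows from (a) with $Q$ of rank one. By Markov's inequality,
$$\sum_{p=M}^KP\{|\ell_p(\Delta)|>\epsilon\|\ell_p\|\delta_p\}\le C\epsilon^{-4}\sum_{p\ge M}p^{-2}\to0 .$$

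(c) We have $TZ_p^2\le C(1+\|\xi_{(p)}\|^2)$, where $\xi_{(p)}$ keeps the lags up to $p+H$. By (a), $\|\xi_{(p)}\|^2$ has mean and variance at most $Cp$. Apply Chebyshev's inequality at $p=1,2,4,\dots$ and at $p=K$, and use monotonicity between these points. Finally, $\|\hat\Gamma_N-\Gamma_N\|\le\sum_{|j|\le N}\|\Delta_j\|\le\sqrt{2N+1}\,Z_K=O_P(K/\sqrt T)$. ∎

In particular, $\hat\Gamma_p^{-1}=\Gamma_p^{-1}+o_P(1)$ uniformly over $p\le K$. The sample autocovariances form a valid autocovariance sequence, so Lemma A.1 applies to them with probability tending to one.

Let $s_{p,h}$ be the $n\times np$ matrix whose $k$-th block, for $0\le k<p$, is $\sum_mU_{p,m}\Delta_{h+k-m}$. The normal equations give
$$\hat F^D_{p,h}-F^D_{p,h}=s_{p,h}\hat\Gamma_p^{-1}.\tag{A.3}$$

**Lemma A.4.** *Uniformly over $p\le K$, the matrices $s_{p,h}$, $\hat A_p-A_p$, and $\hat F^\iota_{p,h}-F^\iota_{p,h}$ are $O_P(\delta_p)$. The least-squares and Yule-Walker versions of $\hat F^\iota_{p,h}$ differ by $o_P(\delta_p)$.*

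*Proof.* We have $\|s_{p,h}\|\le Z_p\sum_me_m$. The first claim follows from (A.3), Lemma A.3(c), and $\|A_p\|\le C$.

For the second claim, let $m=p+h$. The least-squares coefficients are computed from $\hat\Gamma_m-T^{-1}(E_1E_1'+E_2E_2')$, where $E_1$ and $E_2$ are triangular block Toeplitz arrays of the first and last $m-1$ observations. Let $m'$ be the smallest power of two with $m'\ge m$. Then $\|E_1\|\le\sup_\omega\|\pi(\omega)\|$, where $\pi(\omega)\equiv\sum_{t=1}^{m'}y_te^{\mathrm i\omega t}$.

Summability of cumulants gives $E\|\pi(\omega)\|^8\le Cm'^4$. Nikolskii's inequality for trigonometric polynomials gives $\sup_\omega\|\pi\|^8\le Cm'\int_{0}^{2\pi}\|\pi\|^8d\omega$. Hence $P(\sup_\omega\|\pi\|^2>xm'^{3/2})\le Cx^{-4}/m'$, which is summable over powers of two. The same argument applies to $E_2$.

The two moment matrices thus differ by $O_P(p^{3/2}/T)$ uniformly, which is $o_P(\delta_p)$ because $K^2/T\to0$. Both coefficient matrices are Lipschitz functions of the moment matrices as long as the eigenvalues of the latter lie in $[c,C]$. ∎

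**Lemma A.5.** *Uniformly over $M\le p\le K$, $\operatorname{tr}(Ws_{p,h}\Gamma_p^{-1}s_{p,h}')=\{\tau_h+o_P(1)\}p/T$.*

*Proof.* Define $\bar s_p$ like $s_{p,h}$, but with $U_M$ in place of $U_p$ and $\Delta_j-E\Delta_j$ in place of $\Delta_j$. By Lemma A.2, $\sup_{p\ge M}\sum_m\|U_{p,m}-U_{M,m}\|\to0$. Hence $s_{p,h}-\bar s_p=o_P(\delta_p)$ uniformly, and it suffices to study $\Theta_p\equiv T\operatorname{tr}(W\bar s_p\Gamma_p^{-1}\bar s_p')$.

*Mean.* Insert (A.2) into $E\Theta_p$, with $j=h+k-m$ and $j'=h+l-m'$, where $(k,l)$ indexes the blocks of $\Gamma_p^{-1}$. The cumulant term contributes $O(1)$. The second product contributes at most
$$C\sum_{m,m'}e_me_{m'}\sum_{k,l}e_{k-l}\,\chi(k+l+2h-m-m'),\qquad\chi(x)\equiv\sum_r\|\gamma_r\|\|\gamma_{r+x}\|.$$
This is $O(1)$, because $\chi$ is summable and $(k-l,k+l)$ determines $(k,l)$. In the first product, replacing $w$ by 1 causes an error of at most $Cp\sum_r\|\gamma_r\|\min\{1,(|r|+2N)/T\}=o(p)$. Therefore
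$$E\Theta_p=\sum_r\operatorname{tr}(W\gamma^u_r)\operatorname{tr}\{\Gamma_p^{-1}E(Y_{t+r}Y_t')\}+o(p),$$
where $\gamma_r^u$ are the autocovariances of $\sum_mU_{M,m}y_{t-m}$. These are dominated by a summable sequence that does not depend on $M$.

The term $r=0$ equals $np\operatorname{tr}(W\Sigma_{M,h})=\{\tau_h+o(1)\}p$. For $r>0$, let $\Pi$ be the nilpotent downward block shift. Then $E(Y_{t+r}Y_t')-\Pi^r\Gamma_p$ has bounded norm and rank at most $n\min(r,p)$, while $\operatorname{tr}(\Gamma_p^{-1}\Pi^r\Gamma_p)=0$. So the second trace is $O(\min(r,p))$, and negative $r$ follows by transposition. By dominated convergence, $E\Theta_p=\{\tau_h+o(1)\}p$ uniformly over $M\le p\le K$.

*Concentration.* $\Theta_p$ is a quadratic form in $\xi$ with bounded norm and rank at most $n^2p$, so $\operatorname{Var}(\Theta_p)\le Cp$. It is also non-decreasing in $p$. Indeed, $\bar s_p$ and $\Gamma_p$ are nested, and $x\Gamma_p^{-1}x'=\max_b(2xb-b'\Gamma_pb)$ for any row vector $x$.

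Consider the grid that starts at $p_0=M$ and follows $p_{l+1}=\min\{\lceil(1+\epsilon)p_l\rceil,K\}$ until it reaches $K$. Since $\sum_l1/p_l\to0$, Chebyshev's inequality gives $\max_l|\Theta_{p_l}/p_l-\tau_h|\stackrel P\to0$. Use monotonicity between grid points, and let $\epsilon\downarrow0$. ∎

**Lemma A.6.** *Uniformly over $M\le p\le K$, $\hat X_{p,h}-X_{p,h}=o_P(\delta_p)$.*

*Proof.* We compare the sample and population factors in the first formula of Lemma A.1. Write $\widehat{\operatorname{cov}}$ for covariances computed from $(\hat\gamma_j)$, and let $u\equiv y_{t+i}-F^D_{p,i}Y_t$. A partial covariance given $Y_t$ is unchanged when linear functions of $Y_t$ are subtracted from its arguments. Thus
$$\hat d_{p,i}-d_{p,i}=\{\widehat{\operatorname{cov}}(u,v_t)-E(uv_t')\}-s_{p,i}\hat\Gamma_p^{-1}\widehat{\operatorname{cov}}(Y_t,v_t).$$
The entries of the first term are linear forms in $\Delta$ with bounded norm, so they are $o_P(\delta_p)$ by Lemma A.3(b). The second term is $O_P(Z_p^2)=o_P(\delta_p)$, since $\|\widehat{\operatorname{cov}}(Y_t,v_t)\|\le Z_p\sum_me_m$.

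Next, $\bar J(\hat\Gamma_p^{-1}-\Gamma_p^{-1})=-\bar J\Gamma_p^{-1}(\hat\Gamma_p-\Gamma_p)\hat\Gamma_p^{-1}$. This is $O_P(Z_p)$, because the blocks of $\bar J\Gamma_p^{-1}$ have summable norms and each block row of $\hat\Gamma_p-\Gamma_p$ has norm at most $Z_p$. With Lemma A.4, it follows that $\bar J\Gamma_p^{-1}A_p^{h-1-i}$ is estimated with error $O_P(\delta_p)$. That error is multiplied by $d_{p,i}$, which tends to zero as $p\to\infty$ because $d_{p,i}\Omega^{-1}d_{p,i}'=\Sigma_{p,i}-\Sigma_{p+1,i}$ and $\Omega\preceq\gamma_0$. ∎

### A.2 Proof of Proposition 1

The case $h=1$ is trivial, so let $h\ge2$. The matrix $\Omega$ is non-singular because $\Gamma_{p+1}$ is. Define
$$S\equiv(\bar J'\Omega^{1/2},B\bar J'\Omega^{1/2},\dots,B^{h-2}\bar J'\Omega^{1/2}),\qquad x\equiv(d_{p,h-1}\Omega^{-1/2},\dots,d_{p,1}\Omega^{-1/2}).$$
Lemma A.1 says that $X_{p,h}=xS'\Gamma_p^{-1}$. Taking variances in (A.1) gives $\bar J'\Omega\bar J=\Gamma_p-B\Gamma_pB'$. Hence the sum defining $SS'$ telescopes:
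$$SS'=\Gamma_p-B^{h-1}\Gamma_p(B')^{h-1}\preceq\Gamma_p .$$
So $\|\Gamma_p^{-1/2}S\|\le1$, or equivalently $S'\Gamma_p^{-1}S\preceq I$. It follows that
$$X_{p,h}\Gamma_pX_{p,h}'=xS'\Gamma_p^{-1}Sx'\preceq xx'=\sum_{i=1}^{h-1}d_{p,i}\Omega^{-1}d_{p,i}'.$$
Adding one more lag amounts to adding the orthogonal regressor $v_t$, so the $i$-th summand equals $\Sigma_{p,i}-\Sigma_{p+1,i}$.

If $\gamma_1=\dots=\gamma_p=0$, then $B$ is a pure shift, $\Omega=\gamma_0$, and $\Gamma_p=I\otimes\gamma_0$. In that case $S'\Gamma_p^{-1}S=I$ for $h\le p+1$. ∎

### A.3 Proof of Proposition 2

By Lemma A.4, switching between the two versions of the estimators changes $\sqrt{L^\iota_T(p)}$ by $o_P(\delta_p)$. Since $\Lambda^\iota_T(p)\ge\tau\delta_p^2$ and $\tau>0$, it suffices to treat the Yule-Walker version. By Assumption 2, we can let $M\to\infty$ so slowly that
$$\delta_M/D_M\to0.\tag{A.4}$$
For $p<M$, Lemma A.4 gives $L^\iota_T(p)-\Lambda^\iota_T(p)=O_P(\delta_M)$, while $\Lambda^\iota_T(p)\ge D_M$. This settles that range. All statements below are uniform over $M\le p\le K$.

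**Direct.** By (A.3) and Lemmas A.3(c) and A.5, the horizon-$h$ estimation term in $L^D_T(p)$ equals $\{\tau_h+o_P(1)\}p/T$.

**Iterated.** By (A.3) and Lemma A.6,
$$\hat F^I_{p,h}-F^D_{p,h}=s_{p,h}\hat\Gamma_p^{-1}-X_{p,h}+o_P(\delta_p).$$
The squares of the first two terms contribute $\{\tau_h+o_P(1)\}p/T$ and $G_{p,h}$ to the loss. Since $\|W^{1/2}X_{p,h}\|_F\le C\sqrt{G_{p,h}}$, their cross product is
$$\operatorname{tr}(Ws_{p,h}\hat\Gamma_p^{-1}\Gamma_pX_{p,h}')=\operatorname{tr}(Ws_{p,h}X_{p,h}')+o_P\big(\delta_p\sqrt{G_{p,h}}\big).$$
The trace on the right is a linear form in $\Delta$. Its norm is at most $C\sqrt{G_{p,h}}$ by Young's convolution inequality and Lemma A.2. By Lemma A.3(b), it is also $o_P(\delta_p\sqrt{G_{p,h}})$. All remainder terms are therefore $o_P(G_{p,h}+p/T)$. Summing over $h\in\mathcal H$ completes the proof. ∎

### A.4 Proof of Proposition 3

For integers $q,m\ge1$, pick the lag length in $\{q,\dots,q+m-1\}$ with the smallest $G_p$. By (2) and the monotonicity of $D_p$,
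$$R^I_T\le D_q+\frac{\tau(q+m)}T+\frac1m\sum_{h\in\mathcal H}\sum_{i<h}D_{q,i}.\tag{A.5}$$
Let $q_T$ minimize $\Lambda^D_T$. Then $q_T\to\infty$, because $R^D_T\to0$ and $D_p>0$ for all $p$.

**Conditions (i) and (ii).** The double sum in (A.5) is at most $HD_q$ under (i), so it is $o(qD_q)$ under either condition. Taking $q=q_T$ and $m=\lceil\epsilon q_T\rceil$ gives $R^I_T\le\{1+\epsilon+o(1)\}R^D_T$ for every $\epsilon>0$.

**Condition (iii).** Let $b_k$ be the coefficients of $\Psi_h(z)a(z)$, and define
$$\alpha(p)\equiv\sum_{k>p}\|a_k\|^2,\qquad\beta(p)\equiv\sum_{k\ge p+h}\|b_k\|^2.$$
Since $W$ is positive definite and the spectral density is bounded above and below, the weighted variance of a filter of $y_t$ is comparable to its sum of squared coefficients. Minimizing over forecasts with $p$ lags gives
$$c\alpha(p)\le D_{p,1},\qquad D_{p,i}\le C\alpha(p)\ \ (i\le h),\qquad c\beta(p)\le D_{p,h}\le C\beta(p).\tag{A.6}$$
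In particular, $\alpha(p)^{1/p}\to\rho^{-2}$.

By (3), $\Psi_h^{-1}$ is analytic on an annulus around $|z|=\rho$. Its $j$-th Laurent coefficient there has norm at most $C\rho^{-j}e^{-\eta|j|}$ for some $\eta>0$. The series $a(z)$ converges absolutely on some circle inside this annulus: the unit circle if $\rho=1$, and one of radius slightly below $\rho$ otherwise. Comparing coefficients in $a=\Psi_h^{-1}(\Psi_ha)$ yields
$$\rho^k\|a_k\|\le C\sum_{l\ge0}e^{-\eta|k-l|}\rho^l\|b_l\|.\tag{A.7}$$

*Case $\rho=1$.* Split the sum in (A.7) at $l=q+h$ and apply Young's inequality to get
$$\alpha(q+m)\le C\beta(q)+Ce^{-2\eta m}\quad\text{for all }q,m\ge1.\tag{A.8}$$
Setting $m=q$ shows that $\beta(q)^{1/q}\to1$. For any fixed $x$, it follows that $D_p\ge T^{-1/2}$ for all $p\le x\log T$ once $T$ is large. Thus $\nu_T\equiv TR^D_T$ satisfies $\nu_T/\log T\to\infty$.

Now let $q=q_T+\lceil(\log T)/(2\eta)\rceil$. By (A.6) and (A.8), $D_{q,i}\le C(D_{q_T}+1/T)\le CR^D_T$. Applying (A.5) with $m=\lceil\sqrt{\nu_T}\rceil$ gives
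$$TR^I_T\le\nu_T+C(\sqrt{\nu_T}+\log T)=\{1+o(1)\}\nu_T .$$

*Case $\rho>1$.* We first show that $\liminf_p\beta(p)^{1/p}\ge\rho^{-2}$. If not, there are $\epsilon>0$ and infinitely many $q$ such that $\rho^q\|b_l\|\le e^{-\epsilon q}$ for all $l\ge q$. Choose $\zeta>0$ with $\rho^{3\zeta}\le e^{\epsilon/2}$, and consider (A.7) for $(1+\zeta)q\le k\le(1+2\zeta)q$.

The terms with $q\le l\le(1+3\zeta)q$ sum to at most $Ce^{-\epsilon q/2}$. The other terms have $|k-l|\ge\zeta q$. Since $\rho^l\|b_l\|\le e^{o(l)}$, they sum to at most $e^{-\eta\zeta q+o(q)}$. In addition, $\alpha(\lfloor(1+2\zeta)q\rfloor)=\rho^{-2(1+2\zeta)q}e^{o(q)}$. Together these bounds give
$$\alpha(\lceil(1+\zeta)q\rceil)\le\rho^{-2(1+\zeta)q}e^{-cq}$$
for infinitely many $q$. This contradicts $\alpha(p)^{1/p}\to\rho^{-2}$.

Let $p_T^*\equiv(\log T)/(2\log\rho)$ and fix $\epsilon\in(0,1)$. By the bound just proved, $D_p\ge T^{-1+\epsilon/2}$ for all $p\le(1-\epsilon)p_T^*$ once $T$ is large. So eventually $TR^D_T\ge(1-\epsilon)\tau p^*_T$. On the other hand, (A.5) and (A.6) with $q=\lceil(1+\epsilon)p_T^*\rceil$ and $m=1$ give $TR^I_T\le(1+\epsilon)\tau p_T^*+O(1)$. Let $\epsilon\downarrow0$. ∎

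### A.5 Proof of Proposition 4

**Construction.** Let $\rho e^{\pm\mathrm i\theta}$ be zeros of $\Psi$, with $\theta\in[0,\pi]$. Define $r_k$ and $f_k$ as follows.

- If $\rho=1$, set $r_k\equiv k^{-s}$ and $f_k\equiv r_k\cos k\theta$.
- If $\rho>1$, set $r_k\equiv\rho^{-k}$ and $f_k\equiv r_k\cos k\theta+\tilde\rho^{-k}$, where $\tilde\rho>\max(\rho,\rho^\lambda)$ and $\Psi(\tilde\rho)\ne0$.

Let $g$ be the Taylor polynomial of degree $h-1$ of $\log\Psi$ at zero, and put
$$a(z)\equiv e^{-g(z)}+\epsilon\sum_{k\ge h}f_kz^k .$$
For small $\epsilon>0$, $a$ has no zeros in the closed unit disk. By Wiener's lemma, $\psi=1/a$ then has summable coefficients. The process $y_t=\psi(L)\varepsilon_t$ with i.i.d. standard normal $\varepsilon_t$ satisfies Assumption 1. Since $\psi(z)=\Psi(z)+O(z^h)$, we have $\Psi_h=\Psi$.

The coefficients of the entire function $e^{-g}$ decay faster than any exponential. Hence $D_{p,1}^{1/p}\to\rho^{-2}$ by (A.6), whose derivation did not use (3).

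**Direct.** If $\rho=1$, then
$$b_k=\epsilon k^{-s}\operatorname{Re}\{e^{\mathrm ik\theta}\Psi(e^{-\mathrm i\theta})\}+O(k^{-s-1})=O(k^{-s-1}).$$
So $D_p\le Cp^{-2s-1}$, which gives the stated bound on $R^D_T$. Assumption 2 holds, since otherwise $a$ would be rational and its summable coefficients would decay exponentially.

If $\rho>1$, the cosine term cancels exactly for large $k$, and $b_k=\{\epsilon\Psi(\tilde\rho)+o(1)\}\tilde\rho^{-k}$. Assumption 2 again holds, and $TR^D_T/\log T\to\tau/(2\log\tilde\rho)$.

**Iterated.** We show that $G_p\ge cr_p^2$ for all large $p$. Up to reordering, the last $h-1$ rows of $(\bar J',B\bar J',\dots,B^{h-2}\bar J')$ form a triangular matrix with unit diagonal and bounded entries. Lemma A.1 and $\Gamma_p^{-1}\succeq cI$ therefore imply
$$G_p\ge c\sum_{i=1}^{h-1}d_{p,i}^2.\tag{A.9}$$

For a scalar process, the backward filter $V_p$ equals the forward one-step filter. By Lemma A.2, $E(y_{t-p-j}v_t)=\sum_mV_{p,m}\gamma_{j+m}$ converges to $\psi_j$ for each $j\ge0$, and it is dominated by a summable sequence in $j$. For $i=1,2$, dominated convergence gives
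$$x_{p,i}\equiv\sum_{j\ge0}a_{p+i+j}E(y_{t-p-j}v_t)=\epsilon r_{p+i}\Big[\operatorname{Re}\big\{e^{\mathrm i(p+i)\theta}\psi(e^{\mathrm i\theta}/\rho)\big\}+o(1)\Big],$$
where $\psi(e^{\mathrm i\theta}/\rho)\ne0$. The autoregressive representation and $E(Y_tv_t)=0$ imply $d_{p,1}=-x_{p,1}$ and $d_{p,2}+a_1d_{p,1}=-x_{p,2}$.

If $\theta\in\{0,\pi\}$, then $x_{p,1}^2\ge cr_p^2$ for large $p$. Otherwise $\Psi$ has two distinct zeros, so $h\ge3$. In that case $\sin\theta\ne0$ gives $x_{p,1}^2+x_{p,2}^2\ge cr_p^2$ for large $p$. Either way, (A.9) yields $G_p\ge cr_p^2$.

Since $D_p>0$ at the finitely many remaining lag lengths, $R^I_T\ge\min_p(cr_p^2+\tau p/T)$. If $\rho=1$, this is at least $cT^{-2s/(2s+1)}$. If $\rho>1$, it gives $\liminf_TR^I_T/R^D_T\ge\log\tilde\rho/\log\rho\ge\lambda$. ∎

### A.6 Proof of Proposition 5

Let $\ell_{p,h}(\Delta)\equiv\sum_{m,m'}\operatorname{tr}(WU_{p,m}\Delta_{m'-m}U_{p,m'}')$. Sample orthogonality gives
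$$\operatorname{tr}(W\hat\Sigma^D_{p,h})=\operatorname{tr}(W\Sigma_{p,h})+\ell_{p,h}(\Delta)-\operatorname{tr}(Ws_{p,h}\hat\Gamma_p^{-1}s_{p,h}'),$$
$$\hat\Sigma^I_{p,h}=\hat\Sigma^D_{p,h}+\hat X_{p,h}\hat\Gamma_p\hat X_{p,h}'.$$
The form $\ell_{K,h}$ has bounded norm, so $\ell_{K,h}(\Delta)=O_P(T^{-1/2})$. Together with Lemma A.4, this shows that $\hat\tau\stackrel P\to\tau$.

Choose $M$ as in (A.4), and first consider $M\le p\le K$. By Young's inequality and the lower bound on the spectral density,
$$\|\ell_{p,h}-\ell_{K,h}\|^2\le C\sum_m\|W^{1/2}(U_{p,m}-U_{K,m})\|_F^2\le CD_{p,h}.$$
Lemma A.3(b) then gives $\ell_{p,h}(\Delta)-\ell_{K,h}(\Delta)=o_P(D_{p,h}+p/T)$. By Lemmas A.5 and A.6,
$$\operatorname{tr}(Ws_{p,h}\hat\Gamma_p^{-1}s_{p,h}')=\{\tau_h+o_P(1)\}\frac pT,\qquad\operatorname{tr}(W\hat X_{p,h}\hat\Gamma_p\hat X_{p,h}')=G_{p,h}+o_P\Big(G_{p,h}+\frac pT\Big).$$
Summing over horizons and adding the penalty, we obtain, uniformly,
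$$\mathcal C_T(p)-\sum_{h\in\mathcal H}\big\{\operatorname{tr}(W\Sigma_{\infty,h})+\ell_{K,h}(\Delta)\big\}=\{1+o_P(1)\}\Lambda^I_T(p).\tag{A.10}$$

For $p<M$, Lemma A.4 and $|\ell_{p,h}(\Delta)|\le CZ_p$ show that the left-hand side of (A.10) equals $\Lambda^I_T(p)+O_P(\delta_M)$. By (A.4), (A.10) therefore holds uniformly over all $p\le K$.

The subtracted term does not depend on $p$, so $\Lambda^I_T(\hat p)/\min_{p\le K}\Lambda^I_T(p)\stackrel P\to1$. Proposition 2 now gives the first claim.

For the second claim, any minimizer of $\Lambda^\iota_T$ is at most $TR^\iota_T/\tau$. This is $o(K)$ for both methods by Proposition 3. Hence $\min_{p\le K}\Lambda^\iota_T(p)=R^\iota_T$ for large $T$, and the claim follows from Propositions 2 and 3. ∎
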